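# Soluble Strings on the Baryonic Branch and the Fission of Annulons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the string theory of annulons, the heavy hadrons of large global charge, at every point of the baryonic branch of the Klebanov-Strassler theory. The Penrose limit is a homogeneous plane wave with a magnetic term and both three-form fluxes. We solve it exactly, and recover the Klebanov-Strassler and Maldacena-Núñez annulon strings as its two endpoints. Although the backgrounds are not known in closed form, we prove that all frequencies are real and that the flat direction of the Maldacena-Núñez string is lifted everywhere else on the branch. We then prove that the ground-state mass is strictly superadditive in the charge. The ground-state annulon therefore lies above the threshold for every division into two annulons, at all values of the effective coupling.

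## 1 Introduction and Summary

String theory on the dual of a confining gauge theory can rarely be solved. Gimon, Pando Zayas, Sonnenschein and Strassler [1] found an exception by adapting the limit of [2] to a geodesic circling the three-sphere at the bottom of the geometry. They treated the Klebanov-Strassler (KS) [3] and Maldacena-Núñez (MN) [4] backgrounds. The two resulting strings describe heavy hadrons of large charge $J$, which they named annulons.

The construction has since been applied to softly broken backgrounds [5,6], to type IIA and three-dimensional models [7], and to a $\gamma$-deformation of MN [8]. Closest to our geometry, Casero, Núñez and Paredes [9] applied it to a one-parameter deformation of MN with only Ramond-Ramond flux.

The KS solution is one point on a moduli space of confining vacua, the baryonic branch [10,11,12], whose backgrounds interpolate between KS and MN. They are generated from those of [9] by a duality which adds a warp factor and NS-NS flux [13]. As far as we know, their annulons have not been studied.

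Two questions also remain about the original models. The first concerns the massless direction $z$ of the MN string, which [1] noted and left open. The second concerns the zero-point energy. Apreda, Bigazzi and Cotrone [5], following [14], found it to be negative, and remarked that it was unclear what instability of the gauge theory this could signal.

In this paper we obtain three results.

1. We find the complete free string spectrum on the whole branch, (4.2), (4.4) and (4.7). The magnetic term and the NS-NS flux, each present at only one end, act together in between.
2. The spectrum depends on the full supergravity solution through one function $b$ of the modulus. We prove that $b$ increases monotonically from $0.9327$ to $1$. This shows that $z$ is massive except at the MN end, and that the Fock vacuum is the lowest state of the string with its charges.
3. We prove that the mass $\mathcal M(J)$ of this state satisfies $\mathcal M(J_1+J_2)>\mathcal M(J_1)+\mathcal M(J_2)$, with the explicit lower bound (6.1). The zero-point energy thus opens a fission channel. This is new at the KS point as well, where the state was described in [1] as stable.

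We work throughout in the planar theory and in the strict Penrose limit. The third result concerns thresholds; we do not compute a decay width.

Section 2 describes the backgrounds and Section 3 takes their Penrose limit. We quantize the string in Section 4 and interpret its spectrum in Section 5. Section 6 treats fission. Appendix A proves the bounds on $b$, and Appendix B contains two estimates needed in Section 6.

## 2 The baryonic branch background

We use the solution of [11] in the form given in [13,15]. The internal space is $S^3\times\mathbf R^3$. Let $w^a$ be left-invariant forms on $S^3$, with $dw^a=-\frac12\epsilon^{abc}w^b\wedge w^c$. Let $y=\tau\hat y$ be a point of $\mathbf R^3$, and write $w_\perp=w-(\hat y\cdot w)\hat y$. In string frame,

$$
ds^2=e^{\Phi}\Big[h^{-1/2}dx_\mu dx^\mu+h^{1/2}\,\frac{M\alpha'}{4\xi}\,ds_6^2\Big],\qquad h=1-e^{2(\Phi-\Phi_\infty)}, \tag{2.1}
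$$

$$
ds_6^2=P'\big[d\tau^2+(\hat y\cdot w)^2\big]+G\,\big|w_\perp+(1-a)\,\hat y\times d\hat y\big|^2+\frac DG\,d\hat y\cdot d\hat y . \tag{2.2}
$$

Here

$$
Q=\tau\coth\tau-1,\quad D=P^2-\xi^2Q^2,\quad G=P\coth\tau-\xi Q,\quad a=\frac{P}{G\sinh\tau}.
$$

The function $P$ and the dilaton are determined by

$$
Y'=4P\sinh^2\tau,\qquad P'=\frac{D\sinh^2\tau}{Y},\qquad e^{2(\Phi-\Phi_0)}=\frac{\sqrt Y}{D}. \tag{2.3}
$$

We take the regular solution, with $P\simeq\tau$ and $Y\simeq\tau^4$ at the origin. The modulus $\xi$ is $1/\gamma^2$ in the notation of [13]. The limit $\xi\to0$, with $x^\mu$ rescaled, is KS. The limit $\xi\to1$ at fixed $\Phi_0$ is MN.

The three-forms are

$$
F_3=\frac{M\alpha'}4\big[-\Lambda^1\wedge\Lambda^2\wedge\Lambda^3+\mathcal G^a\wedge\Lambda^a\big],\qquad H_3=\pm e^{2\Phi-\Phi_\infty}*_6F_3 , \tag{2.4}
$$

where $\Lambda=w-\mathcal A$ and $\mathcal G$ is the curvature of $\mathcal A=-(1-\tau/\sinh\tau)\,\hat y\times d\hat y$. The sign is a choice of orientation and will not matter. The five-form is a constant multiple of $(1+*)\,d^4x\wedge d(e^{2\Phi}/h)$.

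As in [1], we have chosen the gauge which is regular at the tip. To compare with the forms $\tilde\omega^a$ of [15], take the frame $(e_1,e_2,e_3)=-(\hat\phi,\hat\theta,\hat r)$ on the two-sphere and put $\bar A=-d\theta\,e_1+\sin\theta\,d\phi\,e_2-\cos\theta\,d\phi\,e_3$. Then $de_a=\bar A\times e_a$, and our variables are $\hat y=e_3$ and $w=\tilde\omega^ae_a-\bar A$.

The symmetry $SU(2)_\ell$ leaves $w$ and $y$ fixed, while $SU(2)_r$ rotates them together.

### 2.1 The region near the tip

At $\tau=0$ there is a round three-sphere of radius $R$, with

$$
R^2=b\,e^{\Phi_0}M\alpha',\qquad b^2=\frac{1-e^{2(\Phi_0-\Phi_\infty)}}{\xi^2}. \tag{2.5}
$$

The number $b$ involves the dilaton at infinity, so no expansion at the tip determines it. Its endpoint values are familiar from $k$-string tensions [16]. They are $b=1$ for MN and $b_0=(4/3)^{1/3}a_0^{1/2}\approx0.9327$ for KS, where $a_0\approx0.71805$ is the tip value of the KS warp integral. In Appendix A we prove that *$b(\xi)$ is strictly increasing*, so that

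$$
b_0<b(\xi)<1\qquad(0<\xi<1). \tag{2.6}
$$

It is convenient to define

$$
A=\frac{2\xi}3,\qquad C=\frac2{3b},\qquad B=\sqrt{C^2-A^2}=C\,e^{\Phi_0-\Phi_\infty}. \tag{2.7}
$$

Solving (2.3) in powers of $\tau$ gives $P=\tau+\frac{1-\xi^2}{15}\tau^3+\dots$ and $\Phi=\Phi_0+\frac{\xi^2}9\tau^2+\dots$. Hence, to order $\tau^2$,

$$
P'=1+p_\parallel\tau^2,\quad G=1+p_\perp\tau^2,\quad 1-a=\frac{1-A}2\,\tau^2,\quad \frac h{h(0)}=1-\frac{B^2}2\tau^2, \tag{2.8}
$$

with

$$
p_\parallel=\frac{1-\xi^2}5,\qquad p_\perp=\frac{1-\xi^2}{15}+\frac{1-\xi}3 .
$$

## 3 The Penrose limit

### 3.1 The metric

Let $g_0$ be the coefficient of $dx_\mu dx^\mu$ at the tip, and set $m_0=\sqrt{g_0}/R$. Up to an overall factor $1+O(\tau^2)$, which drops out in the limit, the metric is

$$
g_0\,dx_\mu dx^\mu+\frac{R^2}4\Big(1-\frac{B^2\tau^2}2\Big)\Big[w\cdot w+dy\cdot dy+(1-A)\,w\cdot(y\times dy)+p_\parallel(y\cdot w)^2+p_\perp|y\times w|^2+\dots\Big]. \tag{3.1}
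$$

Introduce Euler angles on $S^3$ by $w^1+iw^2=e^{-i\psi}(d\theta+i\sin\theta\,d\phi)$ and $w^3=d\psi+\cos\theta\,d\phi$. We follow the circle $\tau=\theta=0$, parameterized by $\chi=\frac12(\phi+\psi)$. Define

$$
x^+=m_0t,\qquad x^-=R^2(m_0t-\chi),\qquad X^i=\sqrt{g_0}\,x^i,
$$

$$
v=\frac R2\,\theta\,e^{i(\phi-\psi)/2},\qquad u=\frac R2\,e^{i\chi}(y^1+iy^2),\qquad z=\frac R2\,y^3 . \tag{3.2}
$$

We send $R^2/\alpha'\to\infty$ at fixed $\xi$. To the required order,

$$
w^3=2\,d\chi,\qquad w^1+iw^2=\frac2R\,e^{-i\chi}(dv+iv\,d\chi),
$$

except in the leading term of the metric, where we need $\frac{R^2}4\,w\cdot w=(R^2-|v|^2)\,d\chi^2+|dv|^2$. The terms containing $du$ combine as

$$
|du-iu\,d\chi|^2+2(1-A)\,d\chi\,\mathrm{Im}\big[\bar u(du-iu\,d\chi)\big]=|du-iAu\,d\chi|^2-(1-A)^2|u|^2d\chi^2 .
$$

The limit is therefore

$$
\begin{aligned}
ds^2={}&-2dx^+dx^--\big(\mu_z^2z^2+\mu_u^2|u|^2+|v|^2\big)(dx^+)^2\\
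&+dX^idX^i+dz^2+|dv|^2+|du-iAu\,dx^+|^2 ,
\end{aligned} \tag{3.3}
$$

with

$$
\begin{aligned}
\mu_z^2&=2B^2-4p_\parallel=2C^2-\tfrac15A^2-\tfrac45,\\
\mu_u^2&=2B^2-4p_\perp+(1-A)^2=2C^2-\tfrac25A^2-\tfrac35 .
\end{aligned} \tag{3.4}
$$

### 3.2 The forms

Near the tip $\mathcal A\simeq-\frac16\,y\times dy$, so at $\tau=0$

$$
F_3=-\frac{M\alpha'}4\Big[w^1\wedge w^2\wedge w^3+\tfrac13\big(w^3\wedge dy^1\wedge dy^2+\text{cyclic}\big)\Big].
$$

The Hodge dual of the bracket is $dy^1\wedge dy^2\wedge dy^3+\frac13(w^1\wedge w^2\wedge dy^3+\text{cyclic})$. Only terms containing $w^3$ survive the limit. Using (2.5) and (2.7), and dropping overall signs, we obtain

$$
\begin{aligned}
e^\Phi F_3&=C\,dx^+\wedge(3\,dv_1\wedge dv_2+du_1\wedge du_2),\\
H_3&=B\,dx^+\wedge(dv_1\wedge du_2-dv_2\wedge du_1).
\end{aligned} \tag{3.5}
$$

The dilaton becomes constant. The five-form vanishes on the geodesic and disappears in the limit.

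As a check, the Einstein equation $R_{++}=\frac14(H_{+ij}H_{+ij}+e^{2\Phi}F_{+ij}F_{+ij})$ reads

$$
\mu_z^2+2\mu_u^2+2=B^2+5C^2, \tag{3.6}
$$

and this follows from (3.4).

The magnetic term in (3.3) can be removed by passing to $\tilde u=e^{-iAx^+}u$. When $AB\neq0$, however, this makes $H_3$ depend on $x^+$. The interior of the branch therefore gives a plane wave of a different kind from either end. It resembles the homogeneous plane waves of [17], here with Ramond-Ramond flux as well.

### 3.3 Charges and the range of the parameters

Let $J_\ell$ generate shifts of $\phi$, and let $J_r$ generate shifts of $\psi$ together with the rotation of $y$. By (3.2), $J=J_\ell+J_r$ translates $\chi$ at fixed $u,v,z$. The combination $J_A=J_\ell-J_r$ rotates $u$ and $v$ with unit charge. Both are exact symmetries of the full background. The light-cone generators are

$$
H=i\partial_+=\frac E{m_0}-J,\qquad L\equiv\alpha'p^+=\frac{\alpha'J}{R^2}=\frac{m_0^2J}{2\pi T_s}, \tag{3.7}
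$$

where $T_s=g_0/2\pi\alpha'$ is the tension of the confining string. We hold $L$ fixed; $1/L^2$ is the effective coupling.

From (2.6) we have $0\le A\le\frac23\le C$ and $C^2<0.52$. Inserting these in (3.4) gives, for $0\le\xi\le1$,

$$
0\le\mu_z^2<C^2,\qquad \frac13\le\frac C2\le\mu_u<\frac23,\qquad 1-C^2>\frac{C^2}4 . \tag{3.8}
$$

These are the only global properties of the backgrounds needed in Sections 4 and 6.

## 4 The string and its Hamiltonian

We use $x^+$ as worldsheet time, so that $\sigma$ has period $2\pi L$ and level $n$ has momentum $k=n/L$. Frequencies are then gauge theory energies in units of $m_0$.

### 4.1 Bosons

The fields $X^i$ and $z$ decouple. The other four have the Lagrangian

$$
\mathcal L=\tfrac12\Big(|\dot u-iAu|^2-|u'|^2-\mu_u^2|u|^2+|\dot v|^2-|v'|^2-|v|^2\Big)-B\,\mathrm{Im}(\bar v\,u'). \tag{4.1}
$$

Solutions proportional to $e^{i(\omega x^+-k\sigma)}$ exist when

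$$
\Pi(\omega,k)\equiv\big[(\omega-A)^2-k^2-\mu_u^2\big]\big[\omega^2-k^2-1\big]-B^2k^2=0 . \tag{4.2}
$$

All four roots are real. Indeed,

$$
\Pi(A,k)=k^4+(1-C^2+\mu_u^2)\,k^2+\mu_u^2(1-A^2)>0,
$$

while $\Pi=-B^2k^2$ at $\omega=\pm\sqrt{k^2+1}$ and $\Pi\to+\infty$ at large $|\omega|$. For $Bk\ne0$ this places two roots on each side of $A$. For $Bk=0$ the same follows from the factorized form. We order the roots as

$$
\omega_1\ge\omega_2>A>\omega_3\ge\omega_4 .
$$

To identify the creation operators, write the $u,v$ part of the conserved quantity $H-AJ_A$ as

$$
\frac12\int d\sigma\Big[|\pi_u|^2+|\pi_v-iAv|^2+|u'+iBv|^2+|v'|^2+\mu_u^2|u|^2+(1-C^2)|v|^2\Big]. \tag{4.3}
$$

This is positive definite by (3.8). It is therefore a sum of ordinary oscillators, with frequencies $|\omega_j-A|$. The roots above $A$ give quanta with $J_A=1$, and those below give $J_A=-1$. The bosonic quanta at momentum $k$ are

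$$
\begin{array}{c|c|c}
H&J_A&\text{spin}\\\hline
|k|&0&1\\
\sqrt{k^2+\mu_z^2}&0&0\\
\omega_1,\ \omega_2&+1&0\\
-\omega_3,\ -\omega_4&-1&0
\end{array} \tag{4.4}
$$

where the spin refers to rotations of the $X^i$.

### 4.2 Fermions

In the coordinates $\tilde u$ the metric has the standard plane wave form. The light-cone Green-Schwarz equations are then [18,1]

$$
i(\partial_++\partial_\sigma)\theta^1=\mathcal F\theta^2+\mathcal H\theta^1,\qquad i(\partial_+-\partial_\sigma)\theta^2=\mathcal F\theta^1-\mathcal H\theta^2, \tag{4.5}
$$

with $\mathcal F=-\frac i8e^\Phi F_{+ij}\Gamma^{ij}$ and $\mathcal H=-\frac i8H_{+ij}\Gamma^{ij}$.

Let $s_u=-\frac i2\Gamma^{u_1u_2}$ and $s_v=-\frac i2\Gamma^{v_1v_2}$. Rotating the spinors back to the $u$ frame makes $\mathcal H$ constant and adds $As_u$ to the Hamiltonian. With Pauli matrices $\rho_i$ acting on $(\theta^1,\theta^2)$, the frequencies are the eigenvalues of

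$$
\mathcal K=(k\rho_3+\mathcal F\rho_1)+(\mathcal H\rho_3+As_u), \tag{4.6}
$$

where

$$
\mathcal F=\frac C2(3s_v+s_u),\qquad \mathcal H=-\frac{iB}4\big(\Gamma^{v_1u_2}-\Gamma^{v_2u_1}\big).
$$

The matrix $\mathcal H$ anticommutes with $s_u$ and $s_v$, and $\mathcal H^2=\frac18B^2(1-4s_us_v)$. Each of the four values of $(s_u,s_v)$ comes with a doublet of spatial rotations.

For $s_u=s_v$ we have $\mathcal H=0$ and $\mathcal F=\pm C$. The eigenvalues are $\pm\sqrt{k^2+C^2}+As_u$.

For $s_u=-s_v$ we have $\mathcal F=-Cs_u$. The two brackets in (4.6) then commute with each other, while the two terms inside each bracket anticommute. The squares of the brackets are $k^2+C^2/4$ and $(A^2+B^2)/4=C^2/4$. Both brackets and their product are traceless, so all four choices of sign occur equally often.

The fermionic quanta are therefore

$$
\begin{array}{c|c|c}
H&J_A&\text{spin}\\\hline
\sqrt{k^2+C^2}\pm A/2&\pm1&1/2\\
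\sqrt{k^2+C^2/4}+C/2&0&1/2\\
\sqrt{k^2+C^2/4}-C/2&0&1/2
\end{array} \tag{4.7}
$$

The last frequency vanishes at $k=0$ for every $\xi$. This gives four real zero modes, as required by the four supercharges of the gauge theory, which commute with $E$ and $J$. The cancellation uses $A^2+B^2=C^2$, so it tests the magnetic term and both fluxes at once. As a second check, the squared frequencies sum to $8k^2+6C^2+A^2$ for both bosons and fermions.

### 4.3 The mass formula

Define

$$
S(k)=\tfrac12(\omega_1+\omega_2-\omega_3-\omega_4).
$$

The sum of the bosonic frequencies minus the sum of the fermionic ones is

$$
f(k)=3|k|+\sqrt{k^2+\mu_z^2}+2S(k)-4\sqrt{k^2+C^2}-4\sqrt{k^2+C^2/4}. \tag{4.8}
$$

We will see in Section 6.1 that $f=O(|k|^{-3})$. The zero-point energy is thus a convergent sum, which we keep without subtraction as in [14,5]:

$$
\varepsilon(L)=\frac12\sum_{n\in\mathbf Z}f(n/L). \tag{4.9}
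$$

A state with spatial momentum $\vec{\mathcal P}$ and occupation numbers $N_{n,I}$ has energy

$$
E=m_0J+\frac{\vec{\mathcal P}^2}{2m_0J}+m_0\Big[\varepsilon(L)+\sum_{n,I}N_{n,I}\,H_I(n/L)\Big],\qquad\sum_{n,I}n\,N_{n,I}=0, \tag{4.10}
$$

where $H_I$ runs over the entries of (4.4) and (4.7).

Every quantum has $H-AJ_A\ge0$. Hence the Fock vacuum, together with its superpartners, is the lowest state of the string with $J_A=0$. Its mass is

$$
\mathcal M(J)=m_0\big[J+\varepsilon(L)\big]. \tag{4.11}
$$

At $\xi=1$, where $z$ is massless, this is the bottom of a continuum.

## 5 Annulons along the branch

### 5.1 The two ends

At $\xi=0$ we have $A=0$ and $B^2=C^2=2a_1/a_0$, with $a_1=6^{2/3}/18$. Then $\mu_z^2=4a_1/a_0-\frac45$ and $\mu_u^2=4a_1/a_0-\frac35$. The quartic becomes a quadratic in $\omega^2$, and (4.4) and (4.7) give the KS spectrum of [1].

At $\xi=1$ we have $A=C=\frac23$, $B=0$, $\mu_z=0$ and $\mu_u=\frac13$. This is the MN spectrum of [1], shifted by $\frac23$ times the angular momentum in the $u$ plane. That is the shift found there to be necessary for supersymmetry to be manifest.

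The field $v$ has frequency one at level zero for all $\xi$. As explained in [1], these quanta represent the lowering operators of $SU(2)_\ell\times SU(2)_r$. The vacuum is the highest weight state of the representation $(J/2,J/2)$.

### 5.2 The flat direction

By (3.4) and (2.7),

$$
\mu_z^2=\frac89\Big(\frac1{b^2}-1\Big)+\frac4{45}(1-\xi^2). \tag{5.1}
$$

Both terms are positive and decreasing for $\xi<1$. Thus *$\mu_z$ falls monotonically from $0.471$ at KS and vanishes only at the MN end*. The MN continuum is the limit of a discrete tower of annulons whose spacing $m_0\mu_z$ closes.

The sign of $\mu_z^2$ is not automatic. Without the warp factor one has $B=0$, and the first expression in (3.4) gives the negative value $-\frac45(1-\xi^2)$. The bound $b<1$ guarantees that the warping always overcomes this repulsion.

### 5.3 Left-right splitting

The two $u$ quanta at level zero have energies $\mu_u\pm A$. They produce multiplets $\big(\frac{J\pm1}2,\frac{J\mp1}2\big)$, which are degenerate at KS because of the symmetry exchanging the two $SU(2)$ groups. Along the branch their masses differ by exactly

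$$
2A\,m_0=\tfrac43\,\xi\,m_0 . \tag{5.2}
$$

The modulus can therefore be read directly from the hadron spectrum.

Moreover,

$$
\mu_u^2-A^2=\frac8{9b^2}-\frac35-\frac{28}{45}\xi^2
$$

is strictly decreasing. By (2.6) it changes sign at a value $\xi_c$ with $0.68<\xi_c<0.83$. Beyond $\xi_c$ the lighter of the two multiplets lies below the Fock vacuum of the same $J$. This does not destabilize the free string, since $J_A$ is conserved.

## 6 Fission of annulons

At leading order the mass is proportional to the charge, so an annulon sits exactly at the threshold for breaking in two. Its fate is decided by the zero-point energy. We will prove the following statement.

*For every $0\le\xi\le1$, and for charges $J_1\le J_2$ with any values $0<L_1\le L_2$ of the parameter (3.7),*

$$
E_{\rm fis}\equiv\mathcal M(J_1+J_2)-\mathcal M(J_1)-\mathcal M(J_2)>\frac{m_0}{60}\min\Big(1,\frac1{L_1}\Big). \tag{6.1}
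$$

The sign of $\varepsilon$ alone does not settle this. In particular, its leading behavior at large $L$, studied in [5], is linear in $L$ and cancels from $E_{\rm fis}$. For the same reason, (6.1) is unaffected by corrections to $m_0$ or by a constant shift of the worldsheet energy density.

### 6.1 Reduction to a Casimir energy

For an even, decaying function $\varphi(k)$ define

$$
\mathcal C[\varphi](L)=\frac L2\int_{-\infty}^\infty\varphi\,dk-\frac12\sum_{n\in\mathbf Z}\varphi(n/L),
$$

$$
\mathcal D[\varphi]=\mathcal C[\varphi](L_1)+\mathcal C[\varphi](L_2)-\mathcal C[\varphi](L_1+L_2). \tag{6.2}
$$

Then $E_{\rm fis}=m_0\mathcal D[f]$.

We compare the four coupled bosons with four relativistic ones of mass $\bar\mu$, where

$$
4\bar\mu^2=2+2\mu_u^2-B^2=5C^2-\mu_z^2 . \tag{6.3}
$$

The second equality is (3.6), and (3.8) gives $\bar\mu>C$. Write

$$
f=f_0+\delta,\qquad\delta(k)=2S(k)-4\sqrt{k^2+\bar\mu^2}. \tag{6.4}
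$$

The function $f_0$ is $O(|k|^{-3})$ by (6.3), and so is $\delta$ by (B.1).

The relativistic part has a proper time representation,

$$
f_0(k)=-\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-tk^2}Z(t),
$$

$$
Z(t)=3+e^{-t\mu_z^2}+4e^{-t\bar\mu^2}-4e^{-tC^2}-4e^{-tC^2/4}.
$$

Convexity of the exponential shows that $Z\ge0$, in two steps. First, $3+e^{-t\mu_z^2}\ge4e^{-t\mu_z^2/4}$. Second, the pair $(\mu_z^2/4,\bar\mu^2)$ has the same sum as $(C^2/4,C^2)$ and is more widely spread.

Applying $\mathcal C$ gives

$$
\mathcal C[f_0](L)=\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,Z(t)\,\vartheta\big(L\sqrt{\pi/t}\big), \tag{6.5}
$$

where, by Poisson summation,

$$
\vartheta(x)=\sum_{n\in\mathbf Z}e^{-\pi n^2/x^2}-x=2x\sum_{l\ge1}e^{-\pi l^2x^2}.
$$

The function $\vartheta$ is positive and decreasing. For $x^2\ge1/2\pi$, each term of the second series decreases. For smaller $x$, the first series gives $\vartheta'=-1+4\pi x^{-3}\sum_{n\ge1}n^2e^{-\pi n^2/x^2}$. The last term increases with $x$ in this range and is below $10^{-6}$ at its end. We conclude that *$\mathcal C[f_0](L)$ decreases with $L$.*

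A single field of mass $\mu$ contributes to (6.5) the standard Casimir term

$$
c(\mu,L)=\frac\mu\pi\sum_{l\ge1}\frac{K_1(2\pi l\mu L)}l=-\int_{-\infty}^\infty\frac{d\nu}{2\pi}\log\Big(1-e^{-2\pi L\sqrt{\nu^2+\mu^2}}\Big). \tag{6.6}
$$

This is positive and decreasing in both arguments. It satisfies $c(\mu,L)=c(\mu L,1)/L$ and $c(0,L)=1/(12L)$. Thus

$$
\mathcal C[f_0]=\frac1{4L}+c(\mu_z,L)+4c(\bar\mu,L)-4c(C,L)-4c(C/2,L). \tag{6.7}
$$

The standard bound $K_1(x)\le\sqrt{\pi/2x}\,\big(1+\frac3{8x}\big)e^{-x}$ [19] gives

$$
c(\mu,1)\le-\frac{\sqrt\mu}{2\pi}\Big(1+\frac3{16\pi\mu}\Big)\log\big(1-e^{-2\pi\mu}\big).
$$

Evaluating this at $\mu=\frac13$ and $\mu=\frac23$, and using $C\ge\frac23$, we obtain

$$
c(C/2,L)<\frac{0.0143}L,\qquad c(C,L)<\frac{0.0022}L\qquad(L\ge1). \tag{6.8}
$$

It remains to control $\delta$. Appendix B proves two estimates, valid for all $L_1$, $L_2$ and $L$:

$$
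|\mathcal D[\delta]|\le\frac16, \tag{6.9}
$$

$$
\big|\mathcal C[\delta](L)+4c(\bar\mu,L)\big|\le4c(C/2,L). \tag{6.10}
$$

We use the first when one fragment is light and the second when both are heavy.

### 6.2 One light fragment

Suppose $L_1\le1$. Since $\mathcal C[f_0]$ decreases,

$$
\mathcal D[f_0]\ge\mathcal C[f_0](L_1)\ge\mathcal C[f_0](1).
$$

By (6.7) and (6.8), the last quantity exceeds $\frac14-4(0.0143+0.0022)=0.184$. With (6.9) we find

$$
\mathcal D[f]>0.184-\frac16>\frac1{60}. \tag{6.11}
$$

### 6.3 Two heavy fragments

Combining (6.7) and (6.10), we have for all $L$

$$
\mathcal C[f](L)=\frac1{4L}+c(\mu_z,L)-d(L),\qquad0\le d(L)\le8c(C/2,L)+4c(C,L). \tag{6.12}
$$

Suppose $L_1\ge1$. Then (6.8) gives $d(L_i)<0.1232/L_i<1/(8L_i)$. The term $c(\mu_z,L)$ is positive and decreasing, so it contributes positively to $\mathcal D[f]$. The term $d(L_1+L_2)$ also enters with a plus sign. Hence

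$$
\mathcal D[f]>\frac18\Big(\frac1{L_1}+\frac1{L_2}\Big)-\frac1{4(L_1+L_2)}\ge\frac1{16}\Big(\frac1{L_1}+\frac1{L_2}\Big). \tag{6.13}
$$

Together, (6.11) and (6.13) prove (6.1).

### 6.4 The energy released

When both fragments are heavy and $\xi<1$, the massive terms in (6.12) are exponentially small. Then

$$
E_{\rm fis}\simeq\frac{\pi T_s}{2m_0}\Big(\frac1{J_1}+\frac1{J_2}-\frac1{J_1+J_2}\Big). \tag{6.14}
$$

This is the analogue of the Lüscher term for the three massless fields $X^i$. At $\xi=1$ there is a fourth massless field, and the result is larger by $4/3$.

In the opposite limit $L_1\to0$, continuity of $\varepsilon$ gives

$$
E_{\rm fis}\to-\tfrac12m_0f(0)=m_0\big(3C-1-\mu_u-\tfrac12\mu_z\big). \tag{6.15}
$$

This equals $0.26\,m_0$ at KS and $\frac23m_0$ at MN. These are minus the small-$L$ zero-point energies found in [5]. They measure the energy released when an annulon sheds a light one.

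Every excitation energy in (4.10) is continuous in $L$, so the same emission is open to excited annulons as well.

The two-annulon final state has the same $SU(2)_\ell\times SU(2)_r$ quantum numbers as the parent, since a product of highest weight states is again of highest weight. The excess energy can be carried by the relative motion of the fragments, with $\vec{\mathcal P}^2$ of order $m_0^2J$. The process therefore lies within the plane wave regime.

## 7 Closing Comments

The two string theories of [1] are the endpoints of one soluble family, which covers every vacuum on the baryonic branch. The supergravity solution enters only through $b(\xi)$, and this varies by less than seven percent. The magnetic term of the MN string measures the breaking of left-right symmetry, and its flat direction arises from a gap which closes at the end of the branch.

The free string has no unstable mode anywhere on the branch, but its ground state lies above every two-annulon threshold. Annulons are long-lived because string splitting is suppressed at large $M$. Computing their lifetime requires the cubic string vertex on (3.3), which we have not constructed.

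Our inequality applies to fragments of large charge. The last stages of a fission cascade involve hadrons with $J$ of order one, and these lie outside the Penrose limit.

## Appendix A. The size of the three-sphere

The two ends of the branch solve (2.3) in closed form. With $\Delta=\tau^2-Q^2>0$,

$$
\xi=1:\quad P=\tau,\quad Y=\Delta\sinh^2\tau;\qquad\qquad\xi=0:\quad P^3=\tfrac34(\sinh2\tau-2\tau),\quad Y=P^4 .
$$

For general $\xi$ define

$$
W=\frac Y{\Delta\sinh^2\tau},\qquad V=\frac P{\tau W}.
$$

Since $(\Delta\sinh^2\tau)'=4\tau\sinh^2\tau$, the system (2.3) becomes

$$
\frac{W'}W=\frac{4\tau}\Delta(V-1),\qquad\frac{V'}V=-\frac{3\tau}\Delta(V-1)+\frac{Q^2}{\tau\Delta}\Big(1-\frac{\xi^2}{VW^2}\Big). \tag{A.1}
$$

The regular solution begins as

$$
V=1+\frac{1-\xi^2}{45}\tau^2+\dots,\qquad W=1+\frac{2(1-\xi^2)}{45}\tau^2+\dots
$$

In these variables the usual comparison argument for cooperative systems applies. Take $0\le\xi_1<\xi_2\le1$. For small $\tau>0$ we have $V_1>V_2$. Suppose that the two first meet at $\tau_*>0$. Integrating the first equation of (A.1) gives $W_1(\tau_*)>W_2(\tau_*)$. The second then gives, at $\tau_*$,

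$$
\Big(\log\frac{V_1}{V_2}\Big)'=\frac{Q^2}{\tau\Delta V_1}\Big(\frac{\xi_2^2}{W_2^2}-\frac{\xi_1^2}{W_1^2}\Big)>0 .
$$

This is impossible for a function reaching zero from above. Hence $V_1>V_2$ and $W_1>W_2$ for all $\tau>0$.

Each solution is therefore trapped between the two explicit ones and exists for all $\tau$. Moreover, $Y(\tau)$ is strictly decreasing in $\xi$.

From (2.3) we have $\Phi'=\xi^2QQ'/D$, and so

$$
\frac d{d\tau}\,e^{-2(\Phi-\Phi_0)}=-\frac{2\xi^2QQ'}{\sqrt Y}.
$$

Integrating and comparing with (2.5),

$$
b^2=\int_0^\infty\frac{2QQ'}{\sqrt Y}\,d\tau . \tag{A.2}
$$

The numerator is positive and independent of $\xi$, so $b$ is strictly increasing.

At $\xi=1$ the integrand is $-(\sqrt\Delta/\sinh\tau)'$, which gives $b=1$. At $\xi=0$ we use $Q'=(\sinh2\tau-2\tau)/(2\sinh^2\tau)$ to find

$$
b^2=\Big(\frac43\Big)^{2/3}\int_0^\infty\frac{\tau\coth\tau-1}{\sinh^2\tau}\,(\sinh2\tau-2\tau)^{1/3}\,d\tau=\Big(\frac43\Big)^{2/3}a_0 .
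$$

This proves (2.6).

## Appendix B. Estimates for the coupled bosons

### B.1 Proof of (6.9)

Put $\omega=x+A/2$ in (4.2). The quartic becomes $x^4+px^2+qx+r$, with

$$
p=-\tfrac12A^2-2k^2-1-\mu_u^2,\qquad q=A(1-\mu_u^2),
$$

$$
r=\big(k^2+1-\tfrac14A^2\big)\big(k^2+\mu_u^2-\tfrac14A^2\big)-B^2k^2 .
$$

Since $S$ is the sum of two of its roots, $\lambda=S^2$ satisfies the resolvent cubic $\lambda^3+2p\lambda^2+(p^2-4r)\lambda-q^2=0$. This equation is linear in $k^2$:

$$
(\lambda-A^2)\big[\lambda-(1+\mu_u)^2\big]\big[\lambda-(1-\mu_u)^2\big]=4k^2\lambda(\lambda-C^2).
$$

In partial fractions it reads

$$
4(k^2+\bar\mu^2)=\lambda+\frac{r_0}\lambda-\frac{r_1}{\lambda-C^2}, \tag{B.1}
$$

$$
r_0=\frac{A^2}{C^2}(1-\mu_u^2)^2,\qquad r_1=\frac{B^2}{C^2}\big[(1+\mu_u)^2-C^2\big]\big[C^2-(1-\mu_u)^2\big].
$$

By (3.8), $0\le r_0<1$ and $r_1\ge0$. The right side of (B.1) is thus strictly increasing for $\lambda>1$. At $k=0$ we have $\lambda=(1+\mu_u)^2>1$. By continuity, $\lambda(k)$ stays on this branch and increases with $|k|$.

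Set $N=\sqrt{\lambda+r_0/\lambda}$, which also increases with $|k|$. Then $\delta=2(\delta_1-\delta_0)$, where

$$
\delta_0=N-S=\frac{r_0/\lambda}{N+S},\qquad\delta_1=N-2\sqrt{k^2+\bar\mu^2}=\frac{r_1/(\lambda-C^2)}{N+2\sqrt{k^2+\bar\mu^2}} .
$$

Both functions are nonnegative, nonincreasing in $|k|$, and $O(|k|^{-3})$.

At $k=0$ both denominators are at least $\frac83$, because $N\ge S=1+\mu_u\ge\frac43$ and $\bar\mu>\frac23$. The numerators there are

$$
\frac{A^2}{C^2}(1-\mu_u)^2\le\frac49\,\frac{A^2}{C^2},\qquad\frac{B^2}{C^2}\big[C^2-(1-\mu_u)^2\big]\le\Big(0.52-\frac19\Big)\frac{B^2}{C^2}\le\frac49\,\frac{B^2}{C^2}.
$$

Since $A^2+B^2=C^2$, it follows that

$$
\delta_0(0)+\delta_1(0)\le\frac16 . \tag{B.2}
$$

Now let $\varphi$ be either $\delta_0$ or $\delta_1$. Using $\sum_{n\ge1}\varphi(n/L)=-\int_0^\infty\varphi'(k)\lfloor Lk\rfloor\,dk$, we have

$$
\mathcal D[\varphi]=\int_0^\infty\big(-\varphi'(k)\big)\Big(\lfloor(L_1+L_2)k\rfloor-\lfloor L_1k\rfloor-\lfloor L_2k\rfloor-\tfrac12\Big)dk .
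$$

The second factor is always $\pm\frac12$, so $|\mathcal D[\varphi]|\le\frac12\varphi(0)$. With (B.2) this proves (6.9).

### B.2 Proof of (6.10)

We have $2S=\sum_j|\omega_j-A|$. The identity $\int\frac{d\nu}{2\pi}\log\frac{\nu^2+x_1^2}{\nu^2+x_2^2}=|x_1|-|x_2|$ then gives

$$
\delta(k)=\int_{-\infty}^\infty\frac{d\nu}\pi\,\log\frac{|\Pi(A+i\nu,k)|}{(\nu^2+k^2+\bar\mu^2)^2}. \tag{B.3}
$$

We may apply $\mathcal C$ under the integral. To justify this, use the Euler-Maclaurin form

$$
\mathcal C[\varphi]=-\frac1{2L}\int_0^\infty\{Lk\}\big(1-\{Lk\}\big)\,\varphi''(k)\,dk,
$$

where braces denote the fractional part. The integrand of (B.3) is smooth and its second $k$-derivative is $O\big((\nu^2+k^2)^{-2}\big)$, so the double integral converges absolutely.

At fixed $\nu$, factor $\Pi(A+i\nu,k)=(k^2+\kappa_1^2)(k^2+\kappa_2^2)$ with $\mathrm{Re}\,\kappa_j>0$. The product formula for $\sinh$, together with (6.6), gives

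$$
\mathcal C[\delta](L)+4c(\bar\mu,L)=-\int_{-\infty}^\infty\frac{d\nu}\pi\sum_{j=1,2}\log\big|1-e^{-2\pi L\kappa_j}\big| . \tag{B.4}
$$

To bound the $\kappa_j$, note that $\Pi(A+i\nu,k)$ is the determinant of

$$
\mathcal O=\begin{pmatrix}k^2+\nu^2+\mu_u^2&Bk\\Bk&k^2+1-(A+i\nu)^2\end{pmatrix}.
$$

At a complex root $k=k_1+ik_2$, choose a unit null vector $\eta$. The real part of $\eta^\dagger\mathcal O\eta=0$ is

$$
k_2^2=\nu^2+\mu_u^2|\eta_1|^2+(1-A^2)|\eta_2|^2+k_1^2+2Bk_1\,\mathrm{Re}(\bar\eta_1\eta_2).
$$

The last two terms sum to at least $-B^2|\eta_2|^2$. Using (3.8), we find

$$
(\mathrm{Re}\,\kappa_j)^2\ge\nu^2+\min(\mu_u^2,\,1-C^2)\ge\nu^2+\frac{C^2}4 . \tag{B.5}
$$

Finally, $\big|\log|1-x|\big|\le-\log(1-|x|)$ for $|x|<1$. Inserting (B.5) in (B.4) and comparing with (6.6) bounds its modulus by $4c(C/2,L)$. This is (6.10).
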